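\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\db}{\bar\partial}
\newcommand{\fe}{\mathfrak{E}}
\newcommand{\pic}{\mathrm{Pic}(L\mathbb{P}_1)}
\newcommand{\picz}{\mathrm{Pic}^0(L\mathbb{P}_1)}
\newcommand{\dg}{H^{0,1}(L\mathbb{P}_1)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Picard group of a loop space]{A short proof of Zhang's theorems on the Picard group of the loop space of the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\bp_1$ be the complex manifold of $C^k$ or $W^{k,p}$ loops in the Riemann sphere. N.~Zhang proved that its topologically trivial holomorphic line bundles form the group $\dg/H^1(L\bp_1,\bz)$, and that a line bundle or a class in $\dg$ fixed by the M\"obius group is fixed by the loop group of the M\"obius group. We give direct proofs of both theorems, in all regularity classes, without using the computation of $\dg$ by Lempert and Zhang.
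\end{abstract}

\maketitle

\section{Introduction}

Throughout, loops are maps of $S^1=\br/\bz$ of one fixed class, either $C^k$ with $1\le k\le\infty$, or $W^{k,p}$ with $1\le k<\infty$ and $1\le p<\infty$. The loops in a finite dimensional complex manifold $M$ form a complex Banach or Fr\'echet manifold $LM$, see \cite{l2}. Write $\pic$ for the group of holomorphic line bundles on $L\bp_1$, and $\picz$ for the topologically trivial ones. The M\"obius group $G=PGL(2,\bc)$ and the larger group $LG$ act by pull-back on $\pic$ and on the Dolbeault group $\dg$.

Interest in these groups goes back to Millson and Zombro \cite{mz}, who asked for a $G$-equivariant projective embedding of $L\bp_1$. Zhang \cite{z1} classified the $LG$-fixed line bundles and showed that their spaces of sections are finite dimensional. Lempert and Zhang \cite{lz} then computed $\dg$. Building on both papers, Zhang \cite{z2} proved the two theorems below, the second of which, together with \cite{z1}, rules out the embedding. Our purpose is to prove them more simply.

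\begin{thm}\label{main0}
The groups above fit into an exact sequence
\[
0\to H^1(L\bp_1,\bz)\to\dg\stackrel{\fe}{\to}\picz\to0,
\]
in which $\fe$ commutes with all holomorphic automorphisms of $L\bp_1$.
\end{thm}

\begin{thm}\label{main}
Every $G$-fixed element of $\pic$ or of $\dg$ is $LG$-fixed.
\end{thm}

The proofs in \cite{z2} identify $\dg$ with a space of cuspidal \v Cech cocycles \cite[Theorem 3.3]{lz} and develop a multiplicative version of that space. They also use the map $\alpha$ on cuspidal cocycles and the determination of its kernel \cite[Sections 4, 5]{lz}, and the integral cohomology of $L\bp_1$ in degrees $1$ and $2$. None of these results is used here. (For $W^{1,2}$ loops, Anakkar and Ivashkovich \cite{ai} later excluded all embeddings into projective Hilbert space, by a method that does not address the two theorems.)

The main obstacle in Theorem \ref{main0} is that $L\bp_1$ need not have smooth partitions of unity, so a topologically trivial bundle is not obviously smoothly trivial. We overcome it with one linear ordinary differential equation. Its solution gives a smooth deformation of all loops to $C^\infty$ loops, and also a connection with which to transport a trivialization along the deformation. Theorem \ref{main} reduces to a functional equation for a single transition function, which we solve with Liouville's theorem.

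Several ingredients are borrowed. The rational curves of Section \ref{pre}, and their use to solve $\db$ and to trivialize bundles on affine charts, come from \cite{z1,lz,z2}. Propositions \ref{cauchy} and \ref{transport} are elementary cases of results in \cite[Section 5]{l1} and \cite[Section 2]{z2}. The $LG$-invariance of bundles defined by characters is from \cite{z1}, which follows an idea of \cite{mz}. We include proofs of all of these.

Section \ref{pre} treats families of rational curves. In Section \ref{map} we prove Theorem \ref{main0}, and recover the Dolbeault isomorphism and the Lie group structure of \cite{z2}. In Section \ref{fixed} we prove Theorem \ref{main}.

\section{Preliminaries}\label{pre}

Put $X=L\bp_1$, and regard $\bp_1=\bc\cup\{\infty\}$ as the set of constant loops. Let $U_a=\bp_1\setminus\{a\}$. Our loops are rectifiable, hence not surjective, so the open sets $LU_a$ cover $X$. Smooth means $C^\infty$, and a \emph{frame} of a line bundle is a nowhere vanishing section. We use the basic calculus on Fr\'echet manifolds \cite{l1}, and the fact that $L$ takes smooth or holomorphic maps to maps of the same kind \cite{l2}. We also use the standard fact that every open cover of the manifold $L_\infty\bp_1$ of $C^\infty$ loops has a subordinate smooth partition of unity \cite[16.10, 42.3]{km}.

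For a smooth $(0,1)$-form $\omega$ on $\bp_1$ set
\[
I(\omega)=\frac1{2\pi i}\int_{\bp_1}\frac{d\lambda}{\lambda}\wedge\omega .
\]
The Cauchy--Pompeiu formula says that
\begin{equation}\label{cp}
I(\db v)=v(0)-v(\infty),\qquad v\in C^\infty(\bp_1).
\end{equation}
In the next two propositions $W$ is a complex Fr\'echet manifold. Restriction to $\{\lambda\}\times W$ is denoted by a subscript $\lambda$, and restriction to $\bp_1\times\{w\}$ by a superscript $w$.

\begin{prop}\label{cauchy}
If $f$ is a smooth $\db$-closed $(0,1)$-form on $\bp_1\times W$, then $u(w)=I(f^w)$ is smooth and $\db u=f_0-f_\infty$.
\end{prop}

\begin{proof}
Since $d\lambda/\lambda$ is integrable on $\bp_1$, we may differentiate under the integral any number of times. Let $\xi$ be a constant $(0,1)$ vector field in a chart of $W$. As $f$ is closed, the derivative of $f^w$ along $\xi$ is $\db\big(f(\xi)^w\big)$. Now apply (\ref{cp}).
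\end{proof}

\begin{prop}\label{transport}
Let $E\to\bp_1\times W$ be a holomorphic line bundle such that every $E^w$ is trivial. Let $\tau(w):E_{(\infty,w)}\to E_{(0,w)}$ be the linear map that sends $e(\infty)$ to $e(0)$ for the holomorphic frames $e$ of $E^w$. Then $\tau:E_\infty\to E_0$ is a holomorphic isomorphism.
\end{prop}

\begin{proof}
Fix $w_0\in W$ and a holomorphic frame of $E^{w_0}$. Extend it to holomorphic frames $e_j$ of $E$ over sets $D_j\times W'$, where finitely many discs $D_j$ cover $\bp_1$ and $W'$ is a neighborhood of $w_0$. After shrinking the $D_j$ slightly and then shrinking $W'$, we have $\re(e_l/e_j)>0$ on overlaps. The principal logarithms $\log(e_l/e_j)$ then form a cocycle. With a smooth partition of unity $\chi_l$ on $\bp_1$ subordinate to the discs,
\[
e=e_j\exp\sum_l\chi_l\log(e_l/e_j)
\]
is independent of $j$, and so is a smooth frame over $\bp_1\times W'$.

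The form $f=\db e/e$ is closed; let $u$ be as in Proposition \ref{cauchy}. A holomorphic frame of $E^w$ has the form $\exp(-v)e^w$ with $\db v=f^w$. Hence $\tau=\exp(-u)\,e_0\otimes e_\infty^{-1}$ by (\ref{cp}), and $\db\tau=(-\db u+f_0-f_\infty)\tau=0$.
\end{proof}

The group $\cg=LSL(2,\bc)$ acts on $X$, and it is connected because $SL(2,\bc)$ is simply connected. So the open set
\[
\cw=\{(\gamma,x)\in\cg\times X: x\in\gamma(L\bc)\}\simeq\cg\times L\bc
\]
is connected. Consider the holomorphic map
\[
P:\bp_1\times\cw\to X,\qquad P(\lambda,\gamma,x)=\gamma(\gamma^{-1}x+\lambda).
\]
The rational curve $P(\cdot,\gamma,x)$ passes through $x$ at $\lambda=0$ and through the loop $\gamma\infty$ at $\lambda=\infty$. If $\gamma=g$ is constant and $g\infty=a$, it joins $x\in LU_a$ to $a$. Another constant $g$ with $g\infty=a$ differs from the first by an affine map, and only rescales $\lambda$.

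\begin{cor}\label{curves}
\textup{(a)} Holomorphic functions on $X$ are constant.

\textup{(b)} If $f$ is a smooth $\db$-closed $(0,1)$-form on $X$, and $g\in SL(2,\bc)$ maps $\infty$ to $a$, then $u_a(x)=I\big(P(\cdot,g,x)^*f\big)$ is a smooth solution of $\db u_a=f$ on $LU_a$.

\textup{(c)} If $\Lambda\in\pic$ has degree $0$ on $\bp_1$, then it is trivial on every curve $P(\cdot,\gamma,x)$. The resulting isomorphisms $\tau(\gamma,x):\Lambda_{\gamma\infty}\to\Lambda_x$ depend holomorphically on $(\gamma,x)\in\cw$.
\end{cor}

\begin{proof}
Part (a) holds because every loop is joined to $\bp_1$ by a rational curve. Part (b) is Proposition \ref{cauchy} with $W=\{g\}\times LU_a$. In (c), the degree of $\Lambda$ on $P(\cdot,\gamma,x)$ is constant on $\cw$ and vanishes at $(1,0)$, so Proposition \ref{transport} applies to $P^*\Lambda$.
\end{proof}

\section{The exponential map $\fe$}\label{map}

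The inclusion $\iota:L_\infty\bp_1\to X$ is known to be a homotopy equivalence, see \cite[Theorem 13.14]{p} and \cite{s}. We need a homotopy that is smooth, and we write one down.

\begin{lem}\label{ode}
\textup{(a)} There are smooth maps $H:\br\times X\to X$ and $R:X\to L_\infty\bp_1$ with $H_1=\mathrm{id}$ and $H_0=\iota\circ R$.

\textup{(b)} There are a finite open cover $\{V_j\}$ of $X$, a smooth partition of unity $\{\rho_j\}$ subordinate to it, and smooth maps $\gamma_j:V_j\to\cg$ such that $\gamma_j(x)$ maps the constant loop $0$ to $x$.
\end{lem}

\begin{proof}
For $x\in X$ let $q(t)$ be the orthogonal projection of $\bc^2$ onto the line $x(t)$. This embeds $X$ as a smooth submanifold of the space of matrix valued loops. The commutator $A=[\dot q,q]$ is a $1$-periodic function with values in $\mathfrak{su}(2)$. For $s,t\in\br$ define $\Phi(s,t)$ and $M(s)$ in $SU(2)$ by
\[
\partial_t\Phi(s,t)=sA(t)\Phi(s,t),\qquad\Phi(s,0)=1,\qquad M(s)=\Phi(s,1).
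\]
(For $s=1$ this is Kato's transport equation \cite{k}.) From $q^2=q$ we get $\dot q=\dot qq+q\dot q$ and $q\dot qq=0$, hence $[A,q]=\dot q$. So $\Phi(1,t)^{-1}q(t)\Phi(1,t)$ is constant. This and the periodicity of $A$ give
\begin{equation}\label{phi}
\Phi(1,t)x(0)=x(t),\qquad \Phi(s,t+1)=\Phi(s,t)M(s).
\end{equation}
In particular $M(1)$ fixes $x(0)$.

The function $\Phi(s,\cdot)$ on $[0,1]$ has the regularity of our loops and depends smoothly on $(s,x)$. Indeed, let $k<\infty$. The operator $T_x\Psi(t)=\int_0^tA\Psi$ is bounded on the Banach space of $C^k$, resp.\ $W^{k,p}$, matrix functions on $[0,1]$. It is a continuous quadratic function of $q$, so it depends smoothly on $x$. By existence and uniqueness for linear differential equations $\mathrm{id}-sT_x$ is invertible, and $\Phi(s,\cdot)=(\mathrm{id}-sT_x)^{-1}1$. For $C^\infty$ loops apply this with every finite $k$. It follows that $M(s)$ is smooth in $(s,x)$.

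(a) Take a smooth $\theta:\br\to[0,1]$ equal to $0$ for $t\le1/3$ and to $1$ for $t\ge2/3$, and put
\[
H_s(x)(t)=\Phi(s,t)\,M(s\theta(t))^{-1}M(\theta(t))\,x(0),\qquad 0\le t\le1.
\]
The right hand side makes sense for all real $t$. If $|t|<1/3$, then by (\ref{phi}) it takes the same value $\Phi(s,t)x(0)$ at $t$ and at $t+1$. So $H_s(x)$ is a loop of the given class, and $H$ is smooth. We have $H_1(x)=x$, while $H_0(x)(t)=M(\theta(t))x(0)$ is smooth in $(x,t)\in X\times S^1$. Thus $H_0$ defines a smooth map $R$ into $L_\infty\bp_1$.

(b) Let $\mu(x)=\mathrm{tr}\big(M(1)q(0)\big)$ be the eigenvalue of $M(1)$ on the line $x(0)$. Cover $\bp_1\times U(1)$ by finitely many open sets on which one can choose, smoothly in $(a,\mu)$, a matrix $\kappa\in SU(2)$ with $\kappa0=a$ and a real $\vartheta$ with $e^{i\vartheta}=\mu$. Pull back this cover and a subordinate partition of unity by the smooth map $x\mapsto(x(0),\mu(x))$ to obtain $V_j$ and $\rho_j$. On $V_j$ we have $M(1)\kappa=\kappa D(\vartheta)$, where $D(\vartheta)=\mathrm{diag}(e^{-i\vartheta},e^{i\vartheta})$. By (\ref{phi}),
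\[
\gamma_j(x)(t)=\Phi(1,t)\,\kappa\,D(-\vartheta t)
\]
is $1$-periodic in $t$ and maps $0$ to $x(t)$.
\end{proof}

\begin{prop}\label{smooth}
Every continuous map $X\to\bc^*$ is homotopic to a smooth one, and every $\Lambda\in\picz$ has a smooth frame.
\end{prop}

\begin{proof}
On $L_\infty\bp_1$, a continuous frame $e$ of a smooth line bundle is homotopic to a smooth frame: choose smooth local sections $e_j$ with $\re(e_j/e)>0$ and combine them by a partition of unity. In particular, if $h:X\to\bc^*$ is continuous, then $h\circ\iota$ is homotopic to a smooth $h'$. By Lemma \ref{ode}(a), $h$ is homotopic to $h'\circ R$.

Likewise $\iota^*\Lambda$ has a smooth frame, and hence so has $H_0^*\Lambda=R^*\iota^*\Lambda$. To move it to $H_1^*\Lambda=\Lambda$ we need a connection. For $\gamma\in\cg$ let $\nabla^\gamma$ be the connection on $\Lambda|_{\gamma(L\bc)}$ for which the sections $x\mapsto\tau(\gamma,x)v$, $v\in\Lambda_{\gamma\infty}$, are parallel. If $\tau$ is given in local frames by a function $m(\gamma,x)$, the connection form of $\nabla^\gamma$ is $-d_xm/m$. This is smooth in $(\gamma,x)$ by Corollary \ref{curves}(c). Since $(\gamma_j(x),x)\in\cw$ for $x\in V_j$, the formula
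\[
\nabla_\xi=\sum_j\rho_j(x)\,\nabla^{\gamma_j(x)}_\xi,\qquad\xi\in T_xX,
\]
defines a smooth connection on $\Lambda$.

Parallel transport along the path $H_s(x)$, $0\le s\le1$, depends smoothly on $x$: for $x$ near a given loop and in local frames, it is a finite product of transition functions and exponentials of integrals of connection forms. So it carries the smooth frame of $H_0^*\Lambda$ to a smooth frame of $\Lambda$.
\end{proof}

The rest of the argument is the same as in finite dimensions.

\begin{proof}[Proof of Theorem \ref{main0}]
For a smooth $\db$-closed $(0,1)$-form $f$, let $\Lambda_f$ be $X\times\bc$ with the operator $\db+2\pi if$. By Corollary \ref{curves}(b) this is a holomorphic line bundle, with holomorphic frames $\exp(-2\pi iu_a)$. We have $\Lambda_{f+f'}\simeq\Lambda_f\otimes\Lambda_{f'}$, and $F^*\Lambda_f=\Lambda_{F^*f}$ for every automorphism $F$ of $X$. For smooth $h:X\to\bc^*$ put $f_h=\db h/(2\pi ih)$. Then $1/h$ is a holomorphic frame of $\Lambda_f$ exactly when $f=f_h$. Exact forms are of this type, so $\fe[f]=\Lambda_f$ defines an equivariant homomorphism $\dg\to\picz$, whose kernel consists of the classes $[f_h]$.

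Any $\Lambda\in\picz$ has a smooth frame $e$ by Proposition \ref{smooth}, and then $\Lambda\simeq\Lambda_f$ with $f=\db e/(2\pi ie)$. So $\fe$ is onto.

Finally, $f_h=\db u$ means that $h\exp(-2\pi iu)$ is holomorphic, that is, constant. So $[f_h]=0$ if and only if $h$ has a logarithm, or equivalently is null-homotopic. By Proposition \ref{smooth}, $h\mapsto[f_h]$ therefore identifies $\ker\fe$ with the group of homotopy classes of continuous maps $X\to\bc^*$. As $X$ is a connected metrizable manifold, this group is $H^1(X,\bz)=\mathrm{Hom}(\pi_1X,\bz)$.
\end{proof}

The following consequences, also due to Zhang \cite{z2}, are not needed in Section \ref{fixed}. As in \cite{lz}, forms carry the topology of uniform convergence, with all derivatives, on compact sets.

\begin{cor}\label{dol}
The map $[f]\mapsto[(u_a-u_b)]$ is an isomorphism $\dg\to H^1(X,\co)$. Moreover, $\fe$ makes $\pic$ a complex Lie group with Lie algebra $\dg$ and identity component $\picz$.
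\end{cor}

\begin{proof}
If the \v Cech class vanishes, the local solutions can be corrected by holomorphic functions to a global one, so the map is injective. The cocycle $\exp2\pi i(u_a-u_b)$ defines $\Lambda_f$, and $\fe$ is onto. By the exponential sheaf sequence, the range of the map and the integral classes thus generate $H^1(X,\co)$. But the integral classes are the images of the $[f_h]$.

If $f=\db v$, then $u_a=v-v(a)$ by (\ref{cp}). Conversely, if all $u_a-u_b$ are constants $c_{ab}$, then the functions $u_a-c_{a\infty}$ patch together, because any three charts meet. Since each $u_a(x)$ is continuous in $f$, the exact forms are a closed subspace, and $\dg$ is Hausdorff. As $\pi_1X\simeq\pi_2\bp_1\simeq\bz$, the subgroup $\ker\fe$ is cyclic, hence closed and discrete. The Lie group structure is that of the quotient, translated to the cosets of $\picz$.
\end{proof}

\section{The $G$-fixed bundles and classes}\label{fixed}

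A $G$-fixed bundle will turn out to be described by one function, of the kind in the next lemma. Differentiating in $\lambda$, as we do in Step 1, is also the idea behind the map $\alpha$ of \cite{lz}, and loops with disjoint supports play a central role in that paper.

\begin{lem}\label{char}
Let $\varphi:L\bc^*\to\bc^*$ be holomorphic, and suppose that
\begin{equation}\label{fe}
\varphi(cx)=\varphi(x),\qquad\varphi(x+\lambda)=\varphi(x)\,\varphi(1+\lambda/x)
\end{equation}
whenever $c\in\bc^*$, $\lambda\in\bc$ and $x,\,x+\lambda\in L\bc^*$. Then $\varphi$ is a homomorphism.
\end{lem}

\begin{proof}
Let $\varepsilon(t)=e^{2\pi it}$. The components of $L\bc^*$ are the sets $N_n=\varepsilon^n\exp(L\bc)$ of loops with winding number $n$. By (\ref{fe}), $\varphi(1)=1$, and the differential $\phi$ of $\varphi$ at $1$ vanishes on constants. So
\[
\varepsilon^n\exp y\mapsto\varphi(\varepsilon)^n\exp\phi(y)
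\]
is a well defined holomorphic homomorphism. It is trivial on $\bc^*$, and hence satisfies (\ref{fe}). Dividing $\varphi$ by it, we may assume $\phi=0$ and $\varphi(\varepsilon)=1$. We show that then $\varphi\equiv1$. By the identity theorem, $\varphi$ is constant on $N_n$ once it is constant on a nonempty open subset of $N_n$.

\emph{Step 1: $\varphi=1$ on $N_0$.} Differentiating (\ref{fe}) at $\lambda=0$ shows that the derivative of $\varphi$ in the direction $1$ vanishes everywhere. So if $\re x>0$ and $\lambda>0$, then $\varphi(x)=\varphi(x+\lambda)=\varphi(1+x/\lambda)$. Letting $\lambda\to\infty$ gives $\varphi(x)=1$.

\emph{Step 2: $\varphi=1$ on $N_1$.} If $x$ and $x+\lambda$ are both in $N_1$, then $1+\lambda/x\in N_0$, so $\varphi(x+\lambda)=\varphi(x)$. Hence
\[
\psi(x+c)=\varphi(x),\qquad x\in N_1,\ c\in\bc,
\]
defines a holomorphic function on the open set $V=N_1+\bc$ of loops that wind once around some point. Both $V$ and $\psi$ are invariant under multiplication by $\bc^*$.

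Let $K_1$ be a closed disc and $K_2$ a closed region bounded by a noncircular ellipse, both with $0$ on the boundary. Let $y_1,y_2\in L\bc$ be $C^\infty$ loops, supported in $[0,1/2]$ and $[1/2,1]$ respectively, such that $y_j$ runs once counterclockwise around $\partial K_j$. For $(c_1,c_2)\in\bc^2\setminus\{0\}$ the sets $c_1K_1$ and $c_2K_2$ are different, so one of them has an interior point outside the other. The loop $c_1y_1+c_2y_2$ winds once around this point, and so lies in $V$.

By compactness of the unit sphere of $\bc^2$, for all $y$ near $y_1$ we still have $c_1y+c_2y_2\in V$ whenever $(c_1,c_2)\ne0$. Then $\psi(c_1y+c_2y_2)$ is a holomorphic function of $[c_1:c_2]\in\bp_1$, so $\psi(y)=\psi(y_2)$. For $c$ interior to $K_1$, this says that $\varphi$ is constant near $y_1-c\in N_1$. Thus $\varphi=\varphi(\varepsilon)=1$ on $N_1$.

\emph{Step 3: the other components.} Winding numbers around $0$ and $-1$ can be prescribed independently, so the open set $\{x\in N_n:x+1\in N_{n+1}\}$ is nonempty. On it $1+1/x\in N_1$, whence $\varphi(x+1)=\varphi(x)$. So $\varphi=1$ on $N_n$ if and only if $\varphi=1$ on $N_{n+1}$.
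\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda\in\pic$ be $G$-fixed. The evaluation $x\mapsto x(0)$ intertwines $\gamma\in LG$ with its value at $t=0$, so it pulls $\co(1)$ back to an $LG$-fixed bundle, of degree $1$ on $\bp_1$. After tensoring with a power of this bundle we may assume that $\Lambda|_{\bp_1}$ has a holomorphic frame $v$. Corollary \ref{curves}(c) gives holomorphic frames
\[
\sigma_a(x)=\tau(g,x)\,v(a),\qquad x\in LU_a,
\]
where $g\in SL(2,\bc)$ is any element with $g\infty=a$; the choice does not matter.

Each $g\in G$ lifts to an automorphism $\tilde g$ of $\Lambda$, which we scale so that it preserves $v$. Since $g$ maps our curve from $x$ to $a$ onto our curve from $gx$ to $ga$, we have $\tilde g\sigma_a(x)=\sigma_{ga}(gx)$. Hence $(\sigma_b/\sigma_a)(x)=(\sigma_{gb}/\sigma_{ga})(gx)$. Put $\varphi=\sigma_0/\sigma_\infty$, a holomorphic map $L\bc^*\to\bc^*$. Then
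\begin{equation}\label{trans}
(\sigma_b/\sigma_a)(x)=\varphi(gx)\qquad\text{if }ga=\infty,\ gb=0.
\end{equation}
Taking $gx=cx$ gives the first equation in (\ref{fe}). For $\lambda\neq0$ the second is the identity $\sigma_{-\lambda}/\sigma_\infty=(\sigma_0/\sigma_\infty)(\sigma_{-\lambda}/\sigma_0)$, and for $\lambda=0$ it follows by continuity. By Lemma \ref{char}, $\varphi$ is a homomorphism.

The projection $\pi:L(\bc^2\setminus\{0\})\to X$ is a holomorphic principal $L\bc^*$-bundle, trivial over each $LU_a$. Let $\ell_a$ be a linear form on $\bc^2$ whose kernel is the line $a$. By (\ref{trans}) with $g=\ell_b/\ell_a$, the vector
\[
S(z)=\varphi(\ell_a(z))^{-1}\sigma_a(\pi z)\in\Lambda_{\pi z},\qquad\pi z\in LU_a,
\]
does not depend on $a$. So $S$ is a holomorphic frame of $\pi^*\Lambda$, and $S(yz)=\varphi(y)^{-1}S(z)$ for $y\in L\bc^*$. Any $\gamma\in LG$ lifts to some $B\in LGL(2,\bc)$: lift it to a path in $SL(2,\bc)$, and multiply by $e^{\pi it}$ if the path does not close up. As $B(yz)=yBz$, the rule $S(z)\mapsto S(Bz)$ is a well defined holomorphic isomorphism $\Lambda\to\gamma^*\Lambda$. Thus $\Lambda$ is $LG$-fixed.

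Now let $\eta\in\dg$ be $G$-fixed and let $\gamma\in LG$. For every $c\in\bc$ the bundle $\fe(c\eta)$ is $G$-fixed, hence $LG$-fixed. So $\bc(\gamma^*\eta-\eta)\subset\ker\fe$. But $\ker\fe\simeq\mathrm{Hom}(\pi_1X,\bz)$ has no nonzero divisible subgroup. Therefore $\gamma^*\eta=\eta$.
\end{proof}

\end{document}
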